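# The largest eigenvalues of the unified CCA and F matrix model: all dimensions, dependent entries and sharp moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a $p\times N$ random matrix, and let $U_1,U_2$ be isometries with $m$ and $n$ columns and $U_1^TU_2=0$. Han, Pan and Yang proved the Tracy–Widom law for the largest eigenvalue of
$$\Omega=(XU_2U_2^TX^T)^{-1}XU_1U_1^TX^T$$
for comparable dimensions and independent entries with all moments. We find the joint limit of the largest eigenvalues whenever $\min(p,m)\to\infty$, with no relation between the dimensions other than $p\le n$. The limit is of Tracy–Widom type if $n-p\to\infty$, however slowly, and of hard-edge type if $n-p$ is fixed. Entries within a row may be dependent, provided that their quadratic forms are uniformly square integrable. For i.i.d. entries, the Tracy–Widom law holds in all regimes if and only if the fourth moment is finite, and in all comparable regimes if and only if $t^4\mathbb P(|x|>t)\to0$.

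## 1 Introduction

Many multivariate tests reject when the largest root of a determinantal equation is large. In applications, the number of variables, the number of constraints and the sample size are often large but of different orders, and the data are seldom Gaussian. One would like a null distribution that depends on neither feature.

The natural candidate is the law of Tracy and Widom [21]. Johnstone [11] established it for two independent Wishart matrices of comparable dimensions. Some unbalanced Gaussian regimes are treated in [9, 10] and, for complex matrices, in [4]. Han, Pan and Zhang [8] proved universality for F matrices.

Han, Pan and Yang [7] then introduced the matrix $\Omega$. It contains the matrices of canonical correlation analysis (CCA), MANOVA and the multivariate linear model, and its two factors need not be independent. Their Theorem 2.1 assumes comparable dimensions and independent entries with all moments. For CCA with comparable dimensions, Yang [22] weakened the moment assumption to $t^4\mathbb P(|x|>t)\to0$, imposed on two samples with i.i.d. entries. A regularized CCA statistic is studied in [14].

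Dependent coordinates have recently been treated for sample covariance matrices by Chen and Lyu [3] and by Ma, Fan and Misiakiewicz [15]. Both papers assume comparable dimensions and concentration of quadratic forms to all orders.

We improve Theorem 2.1 of [7] in three ways.

First, we remove the comparability of the dimensions. The Tracy–Widom law holds as soon as $p$, $m$ and $n-p$ diverge. We also find the limit when $n-p$ is fixed.

Secondly, we replace independence within rows by a second-moment condition on quadratic forms.

Thirdly, for i.i.d. entries we determine the exact moment condition, both in the full range and in the range of [7]. For CCA, the tail condition of [22] is then needed for only one of the two samples.

Section 2 states the results and Section 3 gives the applications. Section 4 outlines the argument and reduces the Tracy–Widom law to two theorems, which are proved in Sections 5 and 6. Sections 7 and 8 treat the hard edge and the moment conditions.

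## 2 Main result on $\Omega$

All data are real. The isometries $U_1$ ($N\times m$) and $U_2$ ($N\times n$) satisfy $U_1^TU_2=0$ and are deterministic or independent of $X$. In the notation of [7], $(p,m,n)=(M_1,N_1,N-N_2)$. We assume $p\le n$, which is necessary for $\Omega$ to exist, and put
$$d=m+n,\qquad L=\min(p,m,n-p).$$
The eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $\Omega$ do not change when $X$ is multiplied on the left by an invertible matrix. Any positive definite population covariance is therefore allowed.

For a random vector $y$, write $\xi_y(A)=y^TAy-\operatorname{tr}A$.

**Condition 1.** The rows $x_1,\dots,x_p$ of $X$ are independent and $\mathbb Ex_ix_i^T=I$. There is a fixed bounded function $\omega$, with $\omega(u)\to0$ as $u\to\infty$, such that
$$\mathbb E\big[\xi_{x_i}(A)^2;\ |\xi_{x_i}(A)|\ge u\big]\le\omega(u)$$
for all $i$, all $u\ge0$ and all real symmetric $A$ with $\|A\|_F\le1$.

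**Remark 1.** Condition 1 holds for independent standardized entries with uniformly integrable fourth powers. To see this, split each entry into a centered bounded part and a centered part of small $L^4$ norm. The centered form in the bounded parts is bounded in $L^4$, and the other centered terms are small in $L^2$.

It also holds for isotropic rows satisfying a Poincaré inequality with a fixed constant, because then $\mathbb E\xi_x(A)^4\le C\,\mathbb E|Ax|^4\le C\|A\|_F^4$.

The limit laws are defined by two known Gaussian results, in which $k$ is fixed.

* Let $W$ be an $r\times r$ GOE matrix with off-diagonal variance one. The $k$ largest eigenvalues of $r^{1/6}(W-2\sqrt r)$ converge jointly to the top points $\mathfrak a_1>\dots>\mathfrak a_k$ of the Airy$_1$ point process [18]. The variable $\mathfrak a_1$ has the Type-1 Tracy–Widom law.
* Let $\Gamma$ be a $t\times(t+a)$ standard Gaussian matrix, with $a\ge0$ fixed. The $k$ smallest eigenvalues of $t\,\Gamma\Gamma^T$ converge jointly to positive variables $\mathfrak b^{(a)}_1<\dots<\mathfrak b^{(a)}_k$ [17].

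For $p<n$, define acute angles by $\sin^2\varphi=p/d$ and $\sin^2\vartheta=m/d$, and set
$$\mu=\tan^2(\varphi+\vartheta),\qquad \sigma^3=\frac{\mu^2(1+\mu)^2}{\sqrt{pmn(d-p)}}.\tag{2.1}$$

**Theorem 2.1.** *Suppose that Condition 1 holds and $\min(p,m)\to\infty$. Then $\Omega$ exists with probability tending to one, and the following hold for every fixed $k$.*

*(i) If $n-p\to\infty$, then*
$$\Big(\frac{\lambda_j-\mu}{\sigma}\Big)_{j\le k}\Longrightarrow(\mathfrak a_j)_{j\le k}.\tag{2.2}$$

*(ii) If $n-p=a$ is fixed, then $(mn/\lambda_j)_{j\le k}\Longrightarrow(\mathfrak b^{(a)}_j)_{j\le k}$.*

The dimension assumptions of [7] amount to $\liminf L/N>0$. The next theorem gives the exact moment condition with and without this restriction.

**Theorem 2.2.** *Let the entries of $X$ be i.i.d. copies of a fixed variable $x$ with mean zero and variance one.*

*(a) The limit (2.2) holds for all $U_1,U_2$ and all dimensions with $L\to\infty$ if and only if $\mathbb Ex^4<\infty$.*

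*(b) It holds for all $U_1,U_2$ and all dimensions with $N\to\infty$ and $\liminf L/N>0$ if and only if $t^4\mathbb P(|x|>t)\to0$.*

**Remark 2.** Every sequence with $\min(p,m)\to\infty$ has a subsequence covered by Theorem 2.1(i) or (ii). The assumption $\min(p,m)\to\infty$ cannot be dropped. For $p=1$ and coordinate projections, $\lambda_1$ is a ratio of two sums of squares, whose fluctuations depend on $\mathbb Ex^4$. We do not obtain rates of convergence.

**Remark 3.** For $n=p$, Edelman's formula [6] gives $\mathbb P(\lambda_1\le mn\,s)\to\exp(-\frac1{2s}-\frac1{\sqrt s})$ for $s>0$.

## 3 Unified matrix in CCA, MANOVA and the multivariate linear model

Suppose that the noise matrix, with one column for each of $N$ observations, is $\Sigma^{1/2}X$ with $\Sigma$ positive definite. Under the null hypothesis, each of the three tests in [7] compares sums of squares along two mutually orthogonal projections that annihilate the means. The dimensions are as follows.

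| Problem | $p$ | $m$ | $n$ |
|---|---|---|---|
| Centered CCA of $M_1$ variables against an independent sample of centered rank $M_2$ | $M_1$ | $M_2$ | $N-1-M_2$ |
| MANOVA with $p$ variables and $g$ groups | $p$ | $g-1$ | $N-g$ |
| Linear model with $p_2$ responses, an independent design of rank $p_1$, and $g_1$ constraints | $p_2$ | $g_1$ | $N-p_1$ |

In CCA, $\lambda_j/(1+\lambda_j)$ is the $j$th squared sample canonical correlation.

**Corollary 1.** *In each problem, Theorem 2.1 and the sufficiency statements of Theorem 2.2 hold under the null hypothesis. No further condition is needed on the second sample, the group sizes or the design.*

## 4 Outline of the proof for Theorem 2.1

### 4.1 Strategy and notation

We view each row as an operation that compresses a fixed projection to a hyperplane. Four traces of the resolvent are almost conserved along a real line of spectral parameters (Theorem 4.1). This excludes outliers and leaves only a short final block of rows to be examined. We replace that block by Gaussian rows, then by a matrix Brownian motion, and compare the result with the GOE (Theorem 4.2). Our test functionals vanish when the resolvent is large, so no local law is needed.

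Several ingredients have precedents.

* Real barriers for rank-one updates appear in [19], and characteristics at the edge in [1].
* Replacement of whole vectors is used in [16].
* The fourth-cumulant term of Section 6.2 is also the main obstacle in [3, 15]. As in [3], we treat it by expanding one resolvent again.
* The role of three power sums of a deformation is familiar from [12].
* The reduction of the hard edge to a small projected matrix follows an idea of [20].

Since the sequences $U_1,U_2$ are arbitrary, we may condition on them. The vectors $y_i=(U_1,U_2)^Tx_i\in\mathbb R^d$ satisfy Condition 1. We enlarge $\omega$ so that standard Gaussian vectors do too.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and trace norms, and $\|\cdot\|_2$ for the $L^2$ norm. For independent rows $y,y'$ and arbitrary complex $A$, the variables
$$\frac{|\xi_y(A)|}{\|A\|_F},\qquad\frac{|y^TAy|}{\|A\|_*},\qquad\frac{|Ay|^2}{\|A\|_F^2},\qquad\frac{|y^TAy'|^2}{\|A\|_F^2}\tag{4.1}$$
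have uniformly integrable squares. The first claim is Condition 1, and each later one follows from its predecessor; for the last, condition on $y'$. By duality, every scalar random variable $\chi$ satisfies
$$\|\mathbb E\chi(yy^T-I)\|_F\le C\|\chi\|_2.\tag{4.2}$$

### 4.2 Linearization

Let $\Pi$ be the projection onto the last $n$ coordinates of $\mathbb R^d$, and let $V_k=\{y_1,\dots,y_k\}^\perp$. Let $X_1^{[k]}$ and $X_2^{[k]}$ consist of the first $k$ rows of $XU_1$ and $XU_2$. If $X_2^{[k]}$ has rank $k$, put
$$\mathsf C_k=(X_2^{[k]})^+X_1^{[k]},\qquad\Omega_k=\mathsf C_k^T\mathsf C_k,$$
where $+$ denotes the pseudoinverse. The matrices $\Omega_p$ and $\Omega$ have the same nonzero eigenvalues.

**Lemma 1.** *The compression of $\Pi$ to $V_k$ has the eigenvalue $1$ with multiplicity $\dim\ker X_2^{[k]}\ge n-k$. If equality holds, its other eigenvalues are those of $\Omega_k(I+\Omega_k)^{-1}$.*

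*Proof.* The eigenspace for $1$ is $0\oplus\ker X_2^{[k]}$. In the case of equality, its orthogonal complement in $V_k$ is $\{(z,-\mathsf C_kz):z\in\mathbb R^m\}$. There the Rayleigh quotient is $z^T\Omega_kz/z^T(I+\Omega_k)z$. ∎

Inverses of compressions are always extended by zero. If $R$ is such an inverse on $V$ and $y^TRy\ne0$, then the inverse on $V\cap y^\perp$ is
$$R-\frac{Ryy^TR}{y^TRy}.\tag{4.3}$$
If $R$ is real and $y^TRy<0$, exactly one negative eigenvalue is lost. Indeed, $Ry$ is a negative vector for the form $R^{-1}$, and it is orthogonal to $V\cap y^\perp$ for that form.

### 4.3 Almost conserved quantities

Let $H$ be a deterministic invertible symmetric $d\times d$ matrix, and let $q$ be a positive integer. Let $R_k$ be the inverse of the compression of $H+k$ to $V_k$, and set
$$t_k=q-k,\qquad\tau_j(k)=t_k+\operatorname{tr}\big[(I+t_kR_k)^j-I\big].$$

**Theorem 4.1.** *Suppose that $\ell\ge1$ and $|\tau_j(0)|\le C_0\ell^j$ for $1\le j\le4$. For each $\delta\in(0,1)$ there is $T_0=T_0(\delta,C_0,\omega)$ with the following property. If $k\le p$ and $t_k\ge T_0\ell^2$, then with probability at least $1-\delta$ the matrix $R_k$ exists, has $k$ fewer negative eigenvalues than $H$, and satisfies*
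$$|\tau_j(k)-\tau_j(0)|\le\delta\ell^j,\qquad1\le j\le4.\tag{4.4}$$

### 4.4 Fluctuation at the right edge

For $0<q<n$, let $\sin^2\varphi=q/d$ and $\psi=\varphi+\vartheta<\pi/2$. Define
$$e(q)=\sin^2\psi,\qquad u=\frac{\sin\psi\cos\varphi}{\sin\vartheta},\qquad v=\frac{\cos\psi\cos\varphi}{\cos\vartheta},\qquad\ell_q=(quv)^{1/3}.$$
Then $0<v<1<u$, and differentiation gives
$$e'(q)=\frac{\sin2\psi}{d\sin2\varphi},\qquad-e''(q)=\frac{\sqrt{mn}}{2(q(d-q))^{3/2}}=\frac{e'(q)}{2\ell_q^3}.\tag{4.5}$$

We apply Theorem 4.1 to
$$H_q=\frac{e(q)-\Pi}{e'(q)}-q.$$
The eigenvalues of $H_q+q$ are $q\tan\psi/\tan\varphi$ and $-q\cot\psi/\tan\varphi$. Hence those of $I+qH_q^{-1}$ are $u$ and $v$, with multiplicities $m$ and $n$, and $\tau_j(0)=mu^j+nv^j-(d-q)$.

Direct substitution gives $\tau_1(0)=\tau_2(0)=0$. The differences $\tau_{j+1}(0)-\tau_j(0)$, $j\ge0$, start with $-q,0$ and obey the linear recursion with characteristic roots $u,v$. Therefore
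$$\tau_1(0)=\tau_2(0)=0,\qquad\tau_3(0)=\ell_q^3,\qquad\tau_4(0)=\ell_q^3(1+u+v).\tag{4.6}$$

Put $b=\min(q,n-q)$. The identity $n-q=d\cos\psi\cos(\vartheta-\varphi)$ gives $v\le(n-q)/n\le2v$, so $\ell_q^3\asymp bu$. Bounding either $\cos\varphi$ or $\sin\psi$ by one gives $u\le1+\sqrt{b/m}$. Consequently
$$(u/\ell_q)^3\asymp(\ell_q^2/b)^3\asymp u^2/b\le2/b+2/m.\tag{4.7}$$

Assume now that $L\to\infty$. Write $\ell=\ell_p$, $\hat\sigma=\ell e'(p)$ and $\theta_j=\lambda_j/(1+\lambda_j)$. For $q=p$, the bound (4.7) shows that $\ell\to\infty$, $\ell^2=o(b)$ and $\tau_4(0)=o(\ell^4)$. Moreover,
$$\mu=\frac{e(p)}{1-e(p)},\qquad\sigma=\frac{\hat\sigma}{(1-e(p))^2},\qquad\frac{1-e(p)}{\hat\sigma}=\frac{pv}{\ell(1-v)}\to\infty.\tag{4.8}$$

**Lemma 2.** *The matrix $\Omega$ exists with probability tending to one, and $(\theta_1-e(p))_+/\hat\sigma$ is tight.*

*Proof.* Fix a large $T$ and take $q=p+\lceil T\ell^2\rceil$. Since $q-p=o(\min(p,n-p))$, we have $\ell_q\asymp\ell$ for large $L$, with absolute constants.

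The matrix $H_q+p$ is a positive multiple of $\theta_*-\Pi$, where $\theta_*=e(q)-(q-p)e'(q)<1$. By Theorem 4.1, its compression to $V_p$ has exactly $n-p$ negative eigenvalues, with probability close to one. On that event, Lemma 1 shows that $\Omega$ exists and $\theta_1<\theta_*$. Finally, (4.5) gives $0\le\theta_*-e(p)\le CT^2\hat\sigma$. ∎

### 4.5 Universality

**Definition 1.** A *state* $(V,K,c)$ consists of a subspace, a real symmetric matrix and a real number. For nonreal $w$, let $G(w)$ be the inverse of the compression of $w+K$ to $V$, and put $s(w)=\operatorname{tr}G(w)+c$.

The class $\mathscr F$ consists of the smooth functions $F(s)$ of the real and imaginary parts of finitely many values $s^{(j)}(w)$, including $s(\mathrm i)$, that vanish when $|s(\mathrm i)|$ is large.

We have $\|G(\mathrm i)\|_F^2=|\operatorname{Im}s(\mathrm i)|$. By the resolvent identity, a bound on $|s(\mathrm i)|$ therefore bounds $\|G(w)\|_F$, $s(w)$ and the derivatives of $s$ on compact subsets of $\mathbb C\setminus\mathbb R$. In particular, each $F\in\mathscr F$ is bounded uniformly over all states of all dimensions.

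For an integer $T$, let $s_T$ belong to the state $(\mathbb R^{T^3},\,2T^2-\sqrt T\,W,\,-T)$, where $W$ is a GOE matrix. Its poles converge to the Airy$_1$ process as $T\to\infty$.

**Theorem 4.2.** *Let $s$ belong to the state $(V_p,(H_p+p)/\ell,\ell)$. For every $F\in\mathscr F$,*
$$\lim_{T\to\infty}\limsup_{L\to\infty}|\mathbb EF(s)-\mathbb EF(s_T)|=0.$$

*Proof of Theorem 2.1(i).* For the GOE state, multiply $\operatorname{tr}(w+K)G=T^3$ by $\bar s_T^{\,2}$ and apply Gaussian integration by parts. This gives
$$\mathbb E\big[(s_T^2-w-ws_T/T+\operatorname{tr}G^2)\,\bar s_T^{\,2}+4\bar s_T\operatorname{tr}\bar G^2G\big]=0.$$
At $w=\mathrm i$, both traces are bounded by $|s_T|$. Hence $\sup_T\mathbb E|s_T(\mathrm i)|^4<\infty$, and a subsequence of $s_T$ converges in law, locally uniformly, to some $s_\infty$.

Theorem 4.2 gives $\mathbb EF(s)\to\mathbb EF(s_\infty)$ for all $F\in\mathscr F$. Thus $s(\mathrm i)$ is tight and $s\Rightarrow s_\infty$. Locally uniform convergence of Nevanlinna functions implies vague convergence of their measures. So the poles of $s$ converge vaguely in law to the Airy$_1$ process.

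By Lemma 1, these poles are the numbers $(\theta_j-e(p))/\hat\sigma$ coming from the eigenvalues of $\Omega_p$, together with $(1-e(p))/\hat\sigma$. The last one escapes to infinity by (4.8). Lemma 2 upgrades vague convergence to joint convergence of the $k$ largest remaining points. The transformation $\theta\mapsto\theta/(1-\theta)$ and (4.8) now give (2.2). ∎

## 5 Proof of Theorem 4.1

Let $\mathbb E_k$ denote expectation given $y_1,\dots,y_k$. Below we define an event $\mathcal G_k$, on which the step from $k$ to $k+1$ is called good. Let $\mathcal A_k$ be the event that all earlier steps are good and (4.4) holds at all times up to $k$. We consider only times with $t=t_k\ge T_0\ell^2$, where $T_0$ is large.

### 5.1 One step

Work on $\mathcal A_k$, with moments conditional on the past. Write
$$y=y_{k+1},\quad R=R_k,\quad M=I+tR,\quad D=M(M-I),\quad\tilde R=R(I+R)^{-1}.$$
We have
$$\operatorname{tr}DM^{j-1}=\tau_{j+1}-\tau_j,\qquad\operatorname{tr}D^2M^{j-4}=\tau_j-2\tau_{j-1}+\tau_{j-2}\quad(j\ge4).$$
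These give, in turn, $\|D\|_F\le C\ell^2$, $\|M\|\le C\ell$, and $|\tau_j|\le(C\ell)^j$ for all $j$. Also $t\operatorname{tr}R=\tau_1-t$ and $t^2\operatorname{tr}R^2=t+\tau_2-2\tau_1$. Hence
$$\|R\|+|1+\operatorname{tr}R|\le C\ell/t,\qquad\|R\|_F^2\le2/t,\qquad\|R^2\|_F\le C\ell t^{-3/2}.\tag{5.1}$$
The matrix $\tilde R$ obeys the same bounds up to constants.

For a small constant $c>0$, put
$$\Lambda_k(h)=\sum_{j\ge1}\tau_jh^{j-1},\qquad b(h)=y^TR(I-hM)^{-1}y,\qquad\Theta=\frac1t\sum_{j\ge1}j\Big(\frac{2c}\ell\Big)^{j-1}|y^TDM^{j-1}y|.$$
By (4.1), $\|\Theta\|_2\le C\ell^2/t$. On the disc $|h|\le2c/\ell$ we have $|\Lambda_k^{(i)}|\le C\ell^{i+1}$ for $i\le2$, and
$$|b'|\le\Theta,\qquad|b+1|\le|\xi_y(R)|+\frac{C\ell}t+\frac{2c\Theta}\ell,\qquad\mathbb E_kb'=\frac{(1-h)\Lambda_k'-\Lambda_k}t.\tag{5.2}$$
In particular, $\|b+1\|_2\le Ct^{-1/2}$.

Define
$$\mathcal G_k=\big\{|\xi_y(R)|\le\tfrac14,\quad|\tilde Ry|^2\le t^{-1/2},\quad\Theta\le\ell\big\}.$$
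By Chebyshev's inequality, the first requirement fails with probability at most $C/t$. The other two fail with probability at most $C\ell^2/t^2$.

On $\mathcal G_k$ we have $|b+1|\le\frac12$ and $\gamma:=-1/(y^T\tilde Ry)\in[\frac12,2]$. By (4.3),
$$R_{k+1}=\tilde R+\gamma\tilde Ryy^T\tilde R$$
exists and has one negative eigenvalue fewer than $R$. Moreover, $\|\gamma1_{\mathcal G_k}-1\|_2\le Ct^{-1/2}$.

Let $\Psi_k(h)=(1-h)^{t-d}\det(I-hM)$, so that $\Lambda_k=-\Psi_k'/\Psi_k$. Up to a factor independent of $h$,
$$\Psi_k(h)\propto(1-h)^t\,{\det}_{V_k}\Big(H+q-\frac t{1-h}\Big).$$
Define $\hat h$ by $t/(1-\hat h)=(t-1)/(1-h)$, that is, $h=\hat h+(1-\hat h)/t$. Cramer's rule gives $\Psi_{k+1}(h)\propto\Psi_k(\hat h)b(\hat h)$, and so
$$\Lambda_{k+1}(h)=\frac t{t-1}\Big(\Lambda_k(\hat h)-\frac{b'(\hat h)}{b(\hat h)}\Big).$$
On $\mathcal G_k$, the right side is analytic for $|h|\le c/\ell$. Taylor's formula and (5.2) give there
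$$\Lambda_{k+1}(h)-\Lambda_k(h)=b'(\hat h)-\mathbb E_kb'(\hat h)+O\big(\Theta|b(\hat h)+1|+\Theta/t+\ell^3/t^2\big).$$

By the Cauchy–Schwarz inequality and Cauchy's formula, for $j\le4$ the variable
$$1_{\mathcal A_k\cap\mathcal G_k}\,\ell^{-j}\big(\tau_j(k+1)-\tau_j(k)\big)$$
has conditional mean $O(\ell t^{-3/2})$ and conditional second moment $O(\ell^2t^{-2})$. Doob's inequality shows that its partial sums all stay in $[-\delta,\delta]$, except with probability $C/(\delta^2T_0)$.

The last two requirements in $\mathcal G_k$ contribute a total failure probability of at most $C/T_0$. The bound $C/t$ for the first requirement is not summable, and we now improve it.

### 5.2 The probability of a bad step

Since $q\ge T_0$, it suffices to prove
$$\mathbb P\big(\mathcal A_k,\ |\xi_{y_{k+1}}(R_k)|>\tfrac14\big)\le C\ell^2t_k^{-2}+o(q^{-1}),\tag{5.3}$$
where $o(\cdot)$ is uniform as $q\to\infty$.

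Put $\Delta_i=1_{\mathcal A_i\cap\mathcal G_i}\gamma\tilde Ryy^T\tilde R$, with all quantities taken at step $i$. On $\mathcal A_k$,
$$R_k=R_0+\sum_{i<k}(\Delta_i-\mathbb E_i\Delta_i)+\sum_{i<k}B_i,\qquad B_i=1_{\mathcal A_i}\big(\tilde R\,\mathbb E_i[(\gamma1_{\mathcal G_i}-1)yy^T]\tilde R-R\tilde R^2\big).\tag{5.4}$$
By (4.2) and (5.1), $\|B_i\|_F\le C\ell t_i^{-2}$. Thus $\sum_{i<k}B_i$ and $\tilde R_k-R_k$ both have Frobenius norm at most $C\ell/t_k$.

Let $\Phi_r(z)=\min(|z|^r,1)$. Burkholder's inequality for functions of moderate growth [2, Theorem 21.1] implies that, for square integrable $\eta_i$ measurable at time $i+1$,
$$\mathbb E\Phi_r\Big(\sum_i(\eta_i-\mathbb E_i\eta_i)\Big)\le C_r\,\mathbb E\Phi_r(\sqrt{\mathsf v})+C_r\,\mathbb E\max_i\Phi_r(\eta_i),\qquad\mathsf v=\sum_i\mathbb E_i\eta_i^2.\tag{5.5}$$

*Bilinear forms.* Let $z,z'$ be distinct rows with indices larger than $k$. Condition on them and apply (5.5) with $r=8$ and $\eta_i=z^T\Delta_iz'$. We have
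$$\mathbb E_i\eta_i^2\le C1_{\mathcal A_i}|\tilde R_iz|^2|\tilde R_iz'|^2.$$
On $\mathcal A_i$, this product differs from $(\operatorname{tr}\tilde R_i^2)^2\le Ct_i^{-2}$ by $O(\ell t_i^{-5/2})$ in $L^2$. Therefore $\mathsf v$ is at most $C/t_k$ plus a variable of $L^2$ norm $O(\ell t_k^{-3/2})$. It follows that $\mathbb E\Phi_8(\sqrt{\mathsf v})\le C\ell^2t_k^{-3}$.

For the jumps, integrate first over $z,z'$ and then use the second requirement in $\mathcal G_i$:
$$\mathbb E\eta_i^4\le C\,\mathbb E1_{\mathcal A_i\cap\mathcal G_i}|\tilde R_iy_{i+1}|^8\le Ct_i^{-4}+Ct_i^{-1}\mathbb E1_{\mathcal A_i}\xi_{y_{i+1}}(\tilde R_i^2)^2\le C\ell^2t_i^{-4}.$$
By (4.1), the two matrices of Frobenius norm $O(\ell/t_k)$ contribute $O(\ell^4t_k^{-4})$. Uniform integrability and $\|R_0\|_F^2\le2/q$ give $\mathbb E\Phi_8(z^TR_0z')=o(q^{-2})$. Altogether,
$$\mathbb E1_{\mathcal A_k}\Phi_8(z^T\tilde R_kz')\le C\ell^2t_k^{-3}+o(q^{-2}).\tag{5.6}$$

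*Quadratic forms.* Now take $z=y_{k+1}$, $r=4$ and $\eta_i=\xi_z(\Delta_i)$. Then
$$\mathsf v\le\frac C{t_k}+C\sum_{i<k}1_{\mathcal A_i}\xi_z(\tilde R_i^2)^2,\qquad|\eta_i|\le2\cdot1_{\mathcal A_i}(z^T\tilde R_iy_{i+1})^2+2t_k^{-1/2}.$$
By (5.1) and (5.6), the right side of (5.5) is at most $C\ell^2t_k^{-2}+o(q^{-1})$. The drift in (5.4) contributes $C\ell^2t_k^{-2}$ by (4.1), and $\mathbb E\Phi_4(\xi_z(R_0))=o(q^{-1})$ by uniform integrability. This proves (5.3) and Theorem 4.1. ∎

## 6 Proof of Theorem 4.2

Put $\epsilon=1/\ell$. Fix $\delta\in(0,\frac14)$ and a large integer $T\ge T_0(\delta)$. Set
$$t=\lceil T\ell^2\rceil,\qquad G_0=\ell R_{p-t},\qquad\mathbf r=TG_0,$$
where $R_{p-t}$ is built from $H_p$ with $q=p$. Expand $\operatorname{tr}(tR_{p-t})^j$ in terms of the $\tau_i$. Theorem 4.1 and (4.6) show that, for large $L$ and with probability at least $1-\delta$,
$$|\operatorname{tr}\mathbf r+T\ell|\le\delta,\qquad|\operatorname{tr}\mathbf r^2-T|+|\operatorname{tr}\mathbf r^3-1|+\operatorname{tr}\mathbf r^4\le4\delta.\tag{6.1}$$
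In particular, $\|G_0\|_F^2\le2/T$ and $T\|G_0\|\le2\delta^{1/4}$. Constants $C$ below do not depend on $T$ or $\delta$.

### 6.1 One-step expansions

A *row step* maps $(V,K,\ell)$ to $(V\cap y^\perp,K+\epsilon,\ell)$. Put $\xi(w)=\xi_y(G(w))$ and $Z=s+\xi$. By (4.3),
$$s^{\rm new}(w)=s(w+\epsilon)-\frac{\epsilon Z'(w+\epsilon)}{1-\epsilon Z(w+\epsilon)}.\tag{6.2}$$

By interlacing, compression to a hyperplane changes $\operatorname{tr}G(w)$ by at most $C/|\operatorname{Im}w|$. So both $F(s)$ and $F(s^{\rm new})$ vanish unless $|s(\mathrm i)|\le C$, which we may therefore assume.

Let $\Xi=1+\sup|Z|$, with the supremum over a sufficiently large fixed compact subset of $\mathbb C\setminus\mathbb R$. By Cauchy's formula and (4.1), $\Xi^2$ is uniformly integrable. The Taylor polynomial of degree $j$ in $\epsilon$ approximates $F(s^{\rm new})$ with error
$$O\big((\epsilon\Xi)^j\min(1,\epsilon\Xi)\big).\tag{6.3}$$
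For $\epsilon\Xi\le\frac12$ this is Taylor's theorem. Otherwise it follows from the boundedness of $F$.

Let $\kappa_y$ be the fourth moment tensor of $y$ minus that of a standard Gaussian vector $g$. We also regard it as a bilinear form on matrices. Then
$$|\kappa_y(A,B)|\le C\|A\|_F\|B\|_F,\tag{6.4}$$
and $\mathbb E\xi_y(A)\xi_y(B)=2\operatorname{tr}AB+\kappa_y(A,B)$ for symmetric $A,B$.

The coefficients of $\epsilon$ and $\epsilon^2$ in (6.2) are $-\xi'$ and $\frac12s''-Z''-ZZ'$. Their means are $0$ and $\frac12s''-ss'+\kappa_y(G,G^2)$. Hence, uniformly over states,
$$\mathbb E_yF(s^{\rm new})=F(s)+\epsilon^2(\mathcal LF+\mathcal K_yF)+o(\epsilon^2).\tag{6.5}$$
Here
$$\mathcal LF=DF\big[\tfrac12s''-ss'\big]+\tfrac12\mathbb E_gD^2F\big[\xi_g(G^2),\xi_g(G^2)\big],$$
and $\mathcal K_yF$ is a finite sum of terms
$$\tilde F(s)\,\kappa_y\big(G(w)^i,G(w')^j\big),\qquad\tilde F\in\mathscr F,\quad i\ge1,\ j\ge2.$$
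By partial fractions, the trace of a product of at least two resolvents is a linear combination of values and derivatives of $s$. Thus $\mathcal L$ maps $\mathscr F$ to itself.

A *Brownian step* of duration $\tau$ maps $K$ to $K-\sqrt\tau\,W-\ell\tau$, with $W$ an independent GOE matrix. By Itô's formula, $s$ has drift $s\operatorname{tr}G^2+\operatorname{tr}G^3=\frac12s''-ss'$ and covariation rate $2\operatorname{tr}G(w)^2G(w')^2$. The generator is therefore $\mathcal L$. Since $\mathcal L^2F$ is bounded,
$$\mathbb E_WF(s^{\rm new})=F(s)+\tau\mathcal LF(s)+O(\tau^2).\tag{6.6}$$

### 6.2 The fourth cumulant

**Lemma 3.** *If the symmetric tensor $\kappa$ satisfies (6.4), then*
$$|\mathbb E\kappa(A_1y,A_2y,A_3y,A_4y)|\le C\|A_1\|\,\|A_2\|_F\|A_3\|_F\|A_4\|_*.$$

*Proof.* By the singular value decomposition, we may take $A_4=ab^T$ with unit vectors $a,b$. The three Gaussian pairings, such as $\kappa(A_1A_2^T,A_3A_4^T)$, are bounded by (6.4).

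The remaining term is the pairing of
$$(I\otimes A_2^T\otimes I)\,\kappa(\cdot,\cdot,\cdot,a)\qquad\text{with}\qquad(A_1\otimes I\otimes A_3)\,\kappa_y(\cdot,\cdot,\cdot,b).$$
By (6.4), $\|\kappa(\cdot,\cdot,z,a)\|_F\le C|z|$ for every vector $z$, and likewise for $\kappa_y$. So these two tensors have Euclidean norms at most $C\|A_2\|_F$ and $C\|A_1\|\|A_3\|_F$. ∎

**Lemma 4.** *Consider the state $(V_{p-1},(H_p+p-1)/\ell,\ell)$, and let $\kappa$ be a deterministic symmetric tensor satisfying (6.4). For $F\in\mathscr F$,*
$$\mathbb E\big[F(s)\,\kappa(G(w),G(w')^2)\big]\to0\qquad(L\to\infty).$$
*The convergence is uniform in $\kappa$, in the laws of the rows, and locally in $w,w'$.*

*Proof.* Let $\mathsf M=F(s)\kappa(\cdot,G(w')^2)$, a symmetric matrix with $\|\mathsf M\|_F\le C$. Write $G=G(w)$. The variable $\operatorname{tr}\mathsf MG$ is bounded. At a cost of $C\delta$, we may condition on the first $p-t$ rows and assume (6.1).

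Let $i$ run over the other $t-1$ rows. A superscript $(i)$ means that row $i$ is removed while $K$ is unchanged. Put $Z_i=s^{(i)}+\xi_{y_i}(G^{(i)})$. When $1-\epsilon Z_i(w)\ne0$ for all $i$, we have
$$G=G_0-wG_0G+\epsilon\sum_iG_0(G^{(i)}-G)+\epsilon\sum_iG_0(y_iy_i^T-I)G^{(i)}+\sum_i\frac{\epsilon^2Z_i}{1-\epsilon Z_i}G_0y_iy_i^TG^{(i)}.\tag{6.7}$$
To obtain this, write $G$ as the limit, as $\beta\to\infty$, of the inverse of $G_0^{-1}+(t-1)\epsilon+w+\beta\sum_iy_iy_i^T$ on $V_{p-t}$. Then use the resolvent identity and the Sherman–Morrison formula.

By interlacing, we can choose $\chi\in\mathscr F$ such that $\chi(s^{(i)})=1$ whenever $F(s)\ne0$. Put
$$\hat G^{(i)}=\chi(s^{(i)})G^{(i)},\qquad P_i=\epsilon G_0(y_iy_i^T-I)\hat G^{(i)},\qquad\Xi_i=1+\sup|Z_i|+|G^{(i)}(\mathrm i)y_i|^2+|G_0y_i|^2.$$
We use $\Xi_i$ only where $s^{(i)}(\mathrm i)$ is bounded, and there $\Xi_i^2$ is uniformly integrable. The argument for (6.3), applied to (4.3), gives
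$$\|\mathsf M-\mathsf M^{(i)}\|_F\le C\min(1,\epsilon\Xi_i),\qquad\|\mathsf M-\mathsf M^{(i)}-\epsilon\dot{\mathsf M}_i\|_F\le C\epsilon\Xi_i\min(1,\epsilon\Xi_i).\tag{6.8}$$
Here the dot is the derivative determined by $\dot G=G^{(i)}y_iy_i^TG^{(i)}$. The same argument gives $\mathbb E\|\hat G^{(i)}-\hat G^{(ij)}\|_F^2\le C\epsilon^2$.

The matrix $P_i$ has mean zero in $y_i$. Hence, for $i\ne j$,
$$\mathbb E\langle P_i,P_j\rangle=\mathbb E\langle P_i-P_i^{(j)},P_j-P_j^{(i)}\rangle=O(\epsilon^4),$$
and so $\mathbb E\|\sum_iP_i\|_F^2\le CT^2$.

The event that $F(s)\ne0$ and some $\epsilon|Z_i|>\frac12$ has probability $t\cdot o(\epsilon^2)=o(1)$. It contributes $o(1)$ to the means of both $\operatorname{tr}\mathsf MG$ and $\operatorname{tr}\mathsf M\sum_iP_i$. Off this event we multiply (6.7) by $\mathsf M$, take the trace, and estimate the terms separately.

*The first three terms* contribute at most $C(\|G_0\|_F+T\|G_0\|)$.

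*The last term* contributes at most $2\epsilon^2\sum_i\mathbb E|Z_i|\,|y_i^T\hat G^{(i)}\mathsf MG_0y_i|$. By (6.8) and uniform integrability, replacing $\mathsf M$ by $\mathsf M^{(i)}$ costs $o(1)$. Since $\|\hat G^{(i)}\mathsf M^{(i)}G_0\|_*\le C\|G_0\|$, (4.1) bounds what remains by $CT\|G_0\|$.

*The fourth term* contributes, up to $o(1)$,
$$\sum_i\mathbb E\operatorname{tr}(\mathsf M-\mathsf M^{(i)})P_i=\epsilon^2\sum_i\mathbb E\operatorname{tr}\dot{\mathsf M}_iG_0(y_iy_i^T-I)\hat G^{(i)}+o(1).$$
With $A=G^{(i)}(w')$, we have
$$\dot{\mathsf M}_i=\dot F\,\kappa(\cdot,A^2)+2F(s^{(i)})\,\kappa(\cdot,A^2y_iy_i^TA),\qquad|\dot F|\le C\Xi_i.$$
In each summand, the part containing $-I$ is $O(\|G_0\|)$. The part containing $\dot F$ is $O(\|G_0\|)$ by the same trace-norm bound as before. What remains is
$$2F(s^{(i)})\,\kappa(G_0y_i,\hat G^{(i)}y_i,Ay_i,A^2y_i),$$
whose mean is $O(\|G_0\|)$ by Lemma 3.

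Thus $\limsup|\mathbb E\operatorname{tr}\mathsf MG|\le C(\delta^{1/4}+T^{-1/2})$. The left side does not depend on $\delta$ or $T$, so it is zero. ∎

By Cauchy's formula in $w$ and $w'$, Lemma 4 gives $\mathbb E\mathcal K_yF\to0$ for this state, uniformly.

### 6.3 Deformed GOE matrices

Let $\mathbf r=(r_a)$ be a finite list of nonzero numbers in $[-1,1]$, viewed also as a diagonal matrix. Let $s_{\mathbf r}$ belong to the state on the whole space with
$$K=T\mathbf r^{-1}+\operatorname{tr}\mathbf r-\sqrt T\,W,\qquad c=-\operatorname{tr}\mathbf r/T.$$
The list with $T^3$ entries equal to $1/T$ gives $s_T$.

**Lemma 5.** *For $F\in\mathscr F$, uniformly in $T\ge1$ and in the two lists,*
$$|\mathbb EF(s_{\mathbf r})-\mathbb EF(s_{\tilde{\mathbf r}})|\le C\big(|\operatorname{tr}\mathbf r^2-\operatorname{tr}\tilde{\mathbf r}^2|+|\operatorname{tr}\mathbf r^3-\operatorname{tr}\tilde{\mathbf r}^3|+\operatorname{tr}\mathbf r^4+\operatorname{tr}\tilde{\mathbf r}^4\big).$$

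*Proof.* Append one number $r$ to a list. The Schur complement formula gives
$$s^{\rm new}(w)=s(w+r)-\frac{rZ'(w+r)}{1-rZ(w+r)}-\frac rT,\qquad Z(w)=s(w)+\xi_g(G(w))-\frac wT+\sqrt{\frac2T}\,g_0,$$
where $g$ and $g_0$ are independent and standard Gaussian. The coefficient of $r$ has mean zero.

The estimate (6.3) applies with $|r|$ in place of $\epsilon$, and now $\Xi$ has bounded moments of all orders. Hence
$$\mathbb E_{g,g_0}F(s^{\rm new})=F(s)+r^2F_2(s)+r^3F_3(s)+O(r^4).\tag{6.9}$$
By Wick's formula, $F_2$ and $F_3$ are polynomials in $1/T$ with coefficients in $\mathscr F$. Applying (6.9) to these coefficients shows that appending $r$ changes $\mathbb EF_2$ and $\mathbb EF_3$ by $O(r^2)$.

Form a random list $\mathbf r_\theta$ by keeping, independently, each entry of $\mathbf r$ with probability $\theta$ and each entry of $\tilde{\mathbf r}$ with probability $1-\theta$. The derivative of $\mathbb EF(s_{\mathbf r_\theta})$ in $\theta$ is the signed sum of the effects of appending one entry. By (6.9), it equals
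$$\sum_{j=2}^3(\operatorname{tr}\mathbf r^j-\operatorname{tr}\tilde{\mathbf r}^j)\,\mathbb EF_j(s_{\mathbf r_\theta})+O(\operatorname{tr}\mathbf r^4+\operatorname{tr}\tilde{\mathbf r}^4).$$
Integration over $\theta\in[0,1]$ completes the proof. ∎

### 6.4 Completion of the proof

The state in Theorem 4.2 arises from $(V_{p-t},(H_p+p-t)/\ell,\ell)$ by $t$ row steps. Row steps and Brownian steps commute, so any one of them may be regarded as the last.

First replace the last $t$ rows by Gaussian rows, one at a time. Every intermediate model satisfies Condition 1. By (6.5) and Lemma 4, the total change in $\mathbb EF$ is $t\cdot o(\epsilon^2)=o(1)$.

Next replace each Gaussian row step by a Brownian step of duration $\epsilon^2$, and adjust the total duration from $t\epsilon^2$ to $T$. By (6.5) and (6.6), this also costs $o(1)$.

Condition on the first $p-t$ rows and assume (6.1). We have reached the operator $G_0^{-1}-\sqrt T\,W-T\ell$ on $V_{p-t}$, with $c=\ell$. By orthogonal invariance, its function $s(w)$ has the law of $s_{\mathbf r}(w-\alpha)+\alpha/T$. Here $\mathbf r$ lists the nonzero eigenvalues of $TG_0$, and $\alpha=\operatorname{tr}\mathbf r+T\ell$.

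Since $|\alpha|\le\delta$, removing $\alpha$ changes $F$ by $O(\delta)$. Lemma 5 and (6.1) now give
$$\limsup_{L\to\infty}|\mathbb EF(s)-\mathbb EF(s_T)|\le C(\delta+1/T).$$
This proves Theorem 4.2. ∎

## 7 Proof of Theorem 2.1(ii)

### 7.1 Projections onto a small kernel

In this subsection the rows are those of $XU_2$. Let $\mathcal N_S\subset\mathbb R^n$ be the orthogonal complement of the first $n-S$ rows, and let $Q_S$ be the projection onto it. If a row fails to lower the dimension, we remove an arbitrary measurably chosen direction instead. Thus $\dim\mathcal N_S=S$.

**Lemma 6.** *Fix $S$, and let $y$ be a later row. As $n\to\infty$, the conditional law of $Q_Sy$, in an orthonormal basis of $\mathcal N_S$, converges weakly in probability to $N(0,I_S)$.*

*Proof.* Consider one step from $\mathcal N_S$ to $\mathcal N_{S-1}$, for any $S$. Let $x$ be the projection of the next row onto $\mathcal N_S$, and put $u=x/\max(|x|,\sqrt S)$. Then $Q_{S-1}\le Q_S-uu^T$. Since
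$$\frac1{\max(|x|^2,S)}\ge\frac1S\Big(1-\frac{\big||x|^2-S\big|}S\Big),$$
(4.1) gives $\mathbb Euu^T\ge S^{-1}(1-CS^{-1/2})Q_S$.

Let $\mathsf T$ be a symmetric $j$-tensor on $\mathcal N_S$. Monotonicity of tensor powers and Bonferroni's inequality give
$$\|Q_{S-1}^{\otimes j}\mathsf T\|^2\le\|\mathsf T\|^2-j\|\mathsf T(u)\|^2+\tbinom j2\|\mathsf T(u,u)\|^2.$$
Also $\mathbb E\|\mathsf T(u,u)\|^2\le S^{-2}(C\|\mathsf T\|^2+\|\operatorname{tr}\mathsf T\|^2)$, where $\operatorname{tr}$ contracts two indices. If $\mathsf T$ is traceless, or is a tensor power of a vector, it follows that
$$\mathbb E\|Q_{S-1}^{\otimes j}\mathsf T\|^2\le\big(1-j/S+C_jS^{-3/2}\big)\|\mathsf T\|^2.\tag{7.1}$$

Put $z=y1_{\{|y|^2\le2n\}}$, so that $\mathbb P(z\ne y)\le C/n$. Iterating (7.1) for $z^{\otimes j}$ gives
$$\mathbb E|Q_Sz|^{2j}\le C_jS^j.\tag{7.2}$$

Next let $\mathsf T=\mathbb Ez^{\otimes j}$ with $j\ge1$. With $z'$ an independent copy of $z$, we have $\|\mathsf T\|^2=\mathbb E\langle z,z'\rangle^j\le(2n)^{j-1}\sqrt n$. Let $h_S$ be the squared norm of the projection of $\mathsf T$ onto the traceless symmetric tensors on $\mathcal N_S$. These spaces of tensors are nested, so (7.1) gives
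$$\mathbb Eh_S\le C_j(S/n)^j\|\mathsf T\|^2\le C_jS^jn^{-1/2}.$$

Let $v\in\mathcal N_S$ be a unit vector depending only on the earlier rows. Take $S'>S$, and let $\eta$ be uniform on the unit sphere of $\mathcal N_{S'}\cap v^\perp$. The tensor $(v+\mathrm i\eta)^{\otimes j}$ is traceless. Hence
$$\big|\mathbb E_z\mathbb E_\eta(z^Tv+\mathrm i\,z^T\eta)^j\big|\le2^{j/2}\sqrt{h_{S'}}\to0\quad\text{in }L^1.$$

Let $n\to\infty$ and then $S'\to\infty$. By (4.1) and (7.2), $(|Q_{S'}z|^2-(z^Tv)^2)/S'\to1$ in every $L^r$. The moments of $z^T\eta$ in $\eta$ therefore converge to the standard Gaussian ones. Using (7.2) again, the inner expectation differs from the Hermite polynomial $\mathrm{He}_j(z^Tv)$ by $o(1)$ in $L^1$.

Thus $\mathbb E_z\mathrm{He}_j(z^Tv)\to0$ in probability for every $j\ge1$. The method of moments and the Cramér–Wold theorem finish the proof. ∎

### 7.2 The largest eigenvalues

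Apply Theorem 4.1 with $q=n$, $\ell=1$ and $H=n(m+1)(I-\Pi)-n$. Here $\tau_j(0)=m((1+1/m)^j-1)$ is bounded for $j\le4$.

Take $k=n-S$ with $S$ large and fixed. On the event of that theorem, Lemma 1 shows that $X_2^{[k]}$ has full rank. It also shows that the nonzero eigenvalues of $SR_k$ are $-1$, with multiplicity $S$, and positive numbers $\rho_1,\dots,\rho_m$. The numbers $\rho_i/(1+\rho_i)$ are the eigenvalues of $S(I+\Omega_k)/(n(m+1))$.

By (4.4), $\sum\rho_i=\tau_1$ is close to $1$ and $\sum\rho_i^2=\tau_2-2\tau_1$ is close to $0$. Therefore, as the dimensions and then $S$ tend to infinity,
$$\frac S{mn}\operatorname{tr}(I+\Omega_{n-S})\to1,\qquad\frac S{mn}\|I+\Omega_{n-S}\|_F\to0\qquad\text{in probability}.\tag{7.3}$$

Now put $k=p-t$ and $k'=n-S<k$. We let first the dimensions, then $S$, and then $t$ tend to infinity, and $o_P(1)$ refers to this order. Let $Y_1,Y_2$ be the last $t$ rows of $XU_1,XU_2$. Let $\Gamma$ and $\Gamma'$ be the coordinates of $Y_2$ in $\mathcal N_{t+a}$ and in $\mathcal N_S\ominus\mathcal N_{t+a}$.

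By Lemma 6, conditionally on the first $k$ rows, $(\Gamma,\Gamma')$ is asymptotically standard Gaussian. In particular, $\Omega$ exists with probability tending to one. With $\mathsf S=(\Gamma\Gamma^T)^{-1}$, block inversion gives
$$\Omega_p=\Omega_k+E^T\mathsf SE,\qquad E=(Y_1-Y_2\mathsf C_{k'})-Y_2(\mathsf C_k-\mathsf C_{k'}).$$

The first part of $E$ has conditional mean square Frobenius norm $t\operatorname{tr}(I+\Omega_{k'})$. By (7.3), it is negligible on the scale $\sqrt{mn}$ as $S\to\infty$. Also $\|\Omega_k\|/(mn)=o_P(1)$.

The columns of $\mathsf C_k-\mathsf C_{k'}=Q_S\mathsf C_k$ lie in $\mathcal N_S\ominus\mathcal N_{t+a}$. Let $\Upsilon$ be the matrix of $Q_S\mathsf C_k\mathsf C_k^TQ_S/(mn)$ on that space. Its nonzero eigenvalues are those of $(\Omega_k-\Omega_{k'})/(mn)$. Hence (7.3) gives
$$t\operatorname{tr}\Upsilon=1+o_P(1),\qquad t\|\Upsilon\|_F=o_P(1).$$
By Weyl's inequality, $\sqrt{\lambda_j/(mn)}$ differs by $o_P(1)$ from the $j$th singular value of $\mathsf S^{1/2}\Gamma'\Upsilon^{1/2}$.

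For fixed $S$ and $t$ these matrices have fixed size, so we may take $(\Gamma,\Gamma')$ exactly Gaussian and independent of $\Upsilon$. Then
$$\mathbb E_{\Gamma'}\big\|\mathsf S^{1/2}(\Gamma'\Upsilon\Gamma'^T-\operatorname{tr}\Upsilon)\mathsf S^{1/2}\big\|_F^2\le2(\operatorname{tr}\mathsf S)^2\|\Upsilon\|_F^2.$$

The variable $\operatorname{tr}\mathsf S/t$ is tight. Indeed, $\|\mathsf S\|/t$ is tight by [17]. By interlacing, $\operatorname{tr}\mathsf S-2\|\mathsf S\|$ is at most the corresponding trace after two rows of $\Gamma$ are deleted, and that trace has mean $(t-2)/(a+1)$.

Thus the leading $\lambda_j/(mn)$ have the same limit as the leading eigenvalues of $\mathsf S/t$, namely $1/\mathfrak b_j^{(a)}$. ∎

## 8 Proof of Theorem 2.2

Sufficiency in (a) follows from Theorem 2.1 and Remark 1.

### 8.1 Necessity

We use coordinate projections, so that $X_1=XU_1$ and $X_2=XU_2$ are independent.

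Suppose that $\mathbb Ex^4=\infty$. Fix $p\le m$ and let $n\to\infty$. Then $n\lambda_1\to\|X_1\|^2$, $n\mu$ converges, and $\lim n\sigma\le C\sqrt m$. As $m\to\infty$ with $p$ fixed,
$$\|X_1\|^2=\max_i(X_1X_1^T)_{ii}+O_P(\sqrt m).$$
Let $f$ be the characteristic function of $x^2$. Fatou's lemma gives $(1-|f(u)|^2)/u^2\to\infty$ as $u\to0$. Esseen's concentration inequality then yields
$$\sup_c\mathbb P\big(|(X_1X_1^T)_{11}-c|\le\sqrt m\big)\le C\int_{-1}^1|f(u/\sqrt m)|^m\,du\to0.$$
So for each $p$ we can choose $m\ge p$ and $n\ge2p$ with $\mathbb P(|\lambda_1-\mu|\le p\sigma)\le1/p$. This contradicts (2.2).

Suppose next that $\limsup t^4\mathbb P(|x|>t)>0$. Take $m=p$, $n=2p$ and $N=3p$, so that $\mu$ is constant and $\sigma\to0$. Fix $B$ with $B^2>3(\mu+1)$. Along a subsequence, $X_1$ has an entry of modulus larger than $B\sqrt p$ with probability bounded below. The corresponding row of $X_2$ has squared norm at most $3p$ with conditional probability tending to one. On these events $\lambda_1\ge B^2/3>\mu+1$, which contradicts (2.2).

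### 8.2 Sufficiency in (b)

Now $L\asymp N$ and $\ell\asymp N^{1/3}$. Condition 1 was used in two places: in Theorem 4.1, and in replacing the last $t$ rows by Gaussian rows. We give a substitute for each.

**Truncation.** Replace $x$ by $x1_{\{|x|\le\sqrt N\}}$, whose mean is $o(N^{-3/2})$. Restore mean zero by setting the entry equal to $\sqrt N$ or $-\sqrt N$ on an independent event of probability $o(N^{-2})$. Then rescale to variance one. With probability tending to one, $\Omega$ is unchanged. The new entries satisfy the tail condition uniformly in $N$, and
$$J:=3+\mathbb Ex^4=o(\log N).$$
Everything below also applies when some rows are Gaussian.

Let $u_\alpha\in\mathbb R^d$ be the $\alpha$th row of $(U_1,U_2)$, and put $A_{[\alpha]}=u_\alpha^TAu_\alpha$. Split $\xi=\xi^{\rm o}+\xi^{\rm d}$, where $\xi^{\rm d}(A)=\sum_\alpha A_{[\alpha]}(x_\alpha^2-1)$. Burkholder's inequality and independence give
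$$\mathbb E|\xi^{\rm o}(A)|^3\le C\|A\|_F^3,\qquad\mathbb E|\xi^{\rm d}(A)|^2\le J\sum_\alpha|A_{[\alpha]}|^2.\tag{8.1}$$
Moreover, uniformly for $\|A\|_F\le1$ and $h\ge N^{1/4}$,
$$\mathbb P(|\xi^{\rm o}(A)|>h)+\mathbb P(|\xi^{\rm d}(A)|>h)=o(h^{-2}).\tag{8.2}$$
For $\xi^{\rm o}$ this follows from (8.1). For $\xi^{\rm d}$, the event that some $|A_{[\alpha]}|x_\alpha^2>h$ has probability $o(h^{-2})$. After these terms are truncated, Rosenthal's inequality bounds the fourth moment of the sum by $CJ^2+o(h^2)$.

**The conservation theorem.** Take $H=H_q$ with $q=p+O(\ell^2)$. On $\mathcal A_k$, Lemma 1 shows that all negative eigenvalues of $R_k$ come from the eigenvalue $1$ of $\Pi$. They are therefore $O(1/N)$, and $|R_k|\le R_k+C/N$.

Let $\hat R_k$ be the right side of (5.4), defined on the whole probability space, and put
$$\mathcal D_k=N^{-1}+\sum_\alpha(\hat R_k)_{[\alpha]}^2.$$
Then $\mathcal D_0\le C/N$. On $\mathcal A_k$ we have $\sum_\alpha|R_k|_{[\alpha]}^2\le C\mathcal D_k$ and $|\tilde R_ku_\alpha|^2\le C(\ell/t)|R_k|_{[\alpha]}$. The $L^2$ bounds for quadratic forms in Section 5.1 lose at most a factor $\sqrt J$. Hence
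$$\mathbb E_k\sum_\alpha(\Delta_k)_{[\alpha]}^2\le CJ\ell^2t^{-2}\mathcal D_k,\qquad\sum_\alpha(B_k)_{[\alpha]}^2\le CJ^2\ell^2t^{-3}\mathcal D_k.$$
It follows that $\mathbb E_k\mathcal D_{k+1}\le\exp(CJ\ell t^{-3/2})\mathcal D_k$. Since $\exp(CJ)=N^{o(1)}$, the supermartingale inequality and (5.4) give
$$\mathbb P\big(\max_k\mathcal D_k>N^{-0.99}\big)\to0,\qquad\mathbb E\sum_\alpha(\hat R_k-R_0)_{[\alpha]}^2\le N^{-1+o(1)}\ell^2/t_k.\tag{8.3}$$
We add the requirement $\max_{i\le k}\mathcal D_i\le N^{-0.99}$ to $\mathcal A_k$, which does not affect this derivation.

For $t\ge N^{3/4}$, the extra factors of $J$ in Section 5.1 are harmless, because $J\sum_{t\ge N^{3/4}}\ell t^{-3/2}\to0$.

For $t\le N^{3/4}$, suppose that $A$ is a function of $R$ with $|A|\le\beta|R|$. Then (8.1) gives $\|\xi^{\rm d}(A)\|_2\le\beta N^{-0.49}$. For $A=R,\ \tilde R,\ \tilde R^2,\ DM^{j-1}$ we may take $\beta=1,\ 2,\ C\ell/t,\ t(C\ell)^j$ respectively. This recovers all the bounds of Section 5.1 without loss.

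In place of Section 5.2, write $\xi(R_k)=\xi^{\rm o}(R_k)+\xi^{\rm d}(R_0)+\xi^{\rm d}(R_k-R_0)$. By (8.1)–(8.3), the left side of (5.3) is at most
$$Ct^{-3/2}+o(N^{-1})+N^{-1+o(1)}\ell^2/t,$$
whose sum over $t$ tends to zero. Thus Theorem 4.1 holds for large $N$, with the additional conclusion $\sum_\alpha|R_k|_{[\alpha]}^2\le CN^{-0.99}$. Lemma 2 and (6.1) follow as before.

**Replacement of rows.** For a state, put
$$g_\alpha=G(\mathrm i)_{[\alpha]},\qquad\mathcal D=\sum_\alpha|g_\alpha|^2,\qquad\rho=\varrho(\log\mathcal D/\log N).$$
Here $\varrho$ is smooth, equals $1$ on $(-\infty,-0.3]$, and vanishes on $[-0.2,\infty)$.

With $q$ as in the proof of Lemma 2, the final state satisfies $|G(\mathrm i)|\le C_T\ell|R_p|$. Since $\ell^2N^{-0.99}=o(N^{-0.3})$, we have $\rho=1$ with probability tending to one. This holds both for the original model and for the model whose last $t$ rows are Gaussian. It therefore suffices to prove, for either kind of row and uniformly over states, that
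$$\mathbb E_y\big[F(s^{\rm new})\rho^{\rm new}\big]=\rho\,\big(F+\epsilon^2\mathcal LF\big)(s)+o(\epsilon^2).\tag{8.4}$$
As before, we may assume $|s(\mathrm i)|\le C$.

Since $|G(\mathrm i)u_\alpha|^2=|\operatorname{Im}g_\alpha|$, we have $|G(w)_{[\alpha]}|\le C|g_\alpha|$ on compact sets. If $\rho\ne0$, then $J\mathcal D\to0$. In that case (8.1) gives $\mathbb E\Xi^2\min(1,\epsilon\Xi)\to0$. Also $\mathcal K_yF=o(1)$, because $\kappa_y(A,B)=(\mathbb Ex^4-3)\sum_\alpha A_{[\alpha]}B_{[\alpha]}$. Hence $\rho\,\mathbb E_yF(s^{\rm new})$ equals the right side of (8.4).

It remains to control $\rho^{\rm new}-\rho$. Indices with $g_\alpha=0$ may be ignored. Put
$$\zeta_\alpha=(y^TG(\mathrm i+\epsilon)u_\alpha)^2/g_\alpha,\qquad\pi_\alpha=|g_\alpha|^2/\mathcal D,\qquad Z=Z(\mathrm i+\epsilon).$$
By (4.3),
$$g_\alpha^{\rm new}/g_\alpha=1-\epsilon\mathbb E\zeta_\alpha+\frac{\epsilon\zeta_\alpha}{1-\epsilon Z}+O(\epsilon^2),\qquad|\mathbb E\zeta_\alpha|\le C,\quad\mathbb E|\zeta_\alpha|^2\le CJ.$$
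By (8.2) and Markov's inequality, outside an event of probability $o(\epsilon^2)$ we have $\epsilon|Z|\le\frac12$ and $\sum_\alpha\pi_\alpha1_{\{\epsilon|\zeta_\alpha|>1/8\}}\le\frac12$. There,
$$\tfrac18\le\mathcal D^{\rm new}/\mathcal D=1+\epsilon\eta+O(\epsilon^2\mathcal Q),$$
where $\eta=2\operatorname{Re}\sum_\alpha\pi_\alpha(\zeta_\alpha-\mathbb E\zeta_\alpha)$ and $\mathcal Q=\Xi^2+\sum_\alpha\pi_\alpha|\zeta_\alpha|^2$. These satisfy $\mathbb E\eta=0$, $\eta^2\le C\mathcal Q$ and $\mathbb E\mathcal Q\le CJ$.

Off the exceptional event, it follows that $\rho^{\rm new}-\rho=(\varrho'\epsilon\eta+O(\epsilon^2\mathcal Q))/\log N$. Together with $|F(s^{\rm new})-F(s)|\le C\epsilon\Xi$ and the Cauchy–Schwarz inequality, this gives
$$\mathbb E_y\big[F(s^{\rm new})(\rho^{\rm new}-\rho)\big]=O(\epsilon^2J/\log N)+o(\epsilon^2)=o(\epsilon^2).$$
This proves (8.4). The rest of Section 6.4 uses only Gaussian rows and (6.1), so Theorem 4.2 and (2.2) follow. ∎
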